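\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title[Cohomological spectra of open varieties]{Dynamical degrees control the cohomological spectra of open varieties}
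\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant endomorphism of a smooth quasi-projective variety $U$ over an algebraically closed field. We bound the eigenvalues of $f^*$ on the weight $w$ part of $H^j(U,\Q_l)$ in terms of the dynamical degrees of $f$ and the rate at which $f$ pushes points to infinity. The bound is sharp, and for projective $U$ it is Xie's theorem. For affine $U$ it shows that an eigenvalue of weight $w$ has absolute value at most $\la_1(f)^{w/2}$. This extends Deligne's weight bound from Frobenius to all dominant endomorphisms of smooth affine varieties.

We also show that Xie's inequality holds unchanged when $\min(w-j,2j-w)\leq 1$, and that in positive characteristic it fails in every other degree and weight. In particular, a finite endomorphism of a smooth threefold can have an eigenvalue larger than all of its dynamical degrees. The main bound is proved for finite correspondences.
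\end{abstract}

\maketitle

\section{Introduction}
Xie \cite{Xie} proved that the dynamical degrees of an endomorphism of a smooth projective variety govern its eigenvalues on cohomology. This generalizes Deligne's theorem \cite{Del74} on Frobenius. We solve the corresponding problem for smooth varieties that are not complete, where the model is the theory of weights \cite{Del80}.

\subsection{Action of endomorphisms}
Let $\bk$ be an algebraically closed field and $U$ a smooth irreducible quasi-projective variety over $\bk$ of dimension $d\geq 1$. Let $f:U\to U$ be a dominant endomorphism. We do not assume that $f$ is proper, or that it extends to any compactification.

\subsubsection{Numerical invariants}\label{subsubnum}
Fix a normal projective compactification $X_0$ of $U$, an effective Cartier divisor $D_0$ with support $X_0\setminus U$, and an ample divisor $L_0$. Let $\Gamma$ be the normalization of the closure of the graph of $f$ in $X_0\times X_0$. For $i=0,\dots,d$, set
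$$\deg_i(f):=(\pr_1^*L_0^{d-i}\cdot\pr_2^*L_0^i)_\Gamma,\qquad \la_i(f):=\lim_{n\to\infty}\deg_i(f^n)^{1/n}.$$
The \emph{dynamical degrees} $\la_i(f)$ are independent of the choices and form a log-concave sequence \cite{Dang,Tru20}. As in \cite{Xie}, let $NP_f$ be the least concave function on $[0,2d]$ with $NP_f(2i)\geq\log\la_i(f)$ for all $i$.

We need one more invariant. Let $s(f)$ be the least $s\geq 0$ such that $\pr_2^*D_0\leq s\,\pr_1^*D_0$ on $\Gamma$. The \emph{escape exponent} of $f$ is
$$\sigma(f):=\limsup_{n\to\infty}s(f^n)^{1/n}.$$
If $U$ is projective, we put $s(f)=\sigma(f)=1$. Over $\C$, a point at small distance $\epsilon$ from the boundary is mapped by $f$ to distance at least a constant times $\epsilon^{s(f)}$. By Lemma \ref{lemsigma}, $\sigma(f)$ is independent of the choices and
$$0<\sigma(f)\leq\max_i\la_i(f).$$
When $f$ is finite, exchanging $\pr_1$ and $\pr_2$ defines $\sigma({}^\top\! f)$, and we put $\sigma^-(f):=1/\sigma({}^\top\! f)$.

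\subsubsection{Cohomological spectrum}
Fix a prime $l\neq\mathrm{char}\,\bk$ and an isomorphism $\overline{\Q}_l\simeq\C$. The group $H^j(U):=H^j(U,\Q_l)$ carries Deligne's weight filtration $W$ \cite{Del71,Del80}. Let $\rho_{j,w}(f)$ be the spectral radius of $f^*$ on $\Gr^W_wH^j(U)$. Throughout, we write
$$r:=w-j,\qquad m:=2j-w,$$
so that $j=m+r$ and $w=m+2r$. We only consider pairs $(j,w)$ with $r,m\geq0$ and $w\leq 2d$, since the graded piece vanishes otherwise. Its classes come from $H^m$ of the boundary strata of codimension $r$.

\subsubsection{Main result and consequences}
\begin{thm}[=Corollary \ref{corendo}]\label{thmmain}
For every $(j,w)$ we have
\begin{equation}\label{equmain}
\log\rho_{j,w}(f)\leq\frac{NP_f(m)+NP_f(w)+r\log\sigma(f)}{2}.
\end{equation}
If $f$ is finite, then every eigenvalue $\mu$ of $f^*$ on $\Gr^W_wH^j(U)$ also satisfies
$$\log|\mu|\geq\log\deg f-\frac{NP_f(2d-m)+NP_f(2d-w)-r\log\sigma^-(f)}{2}.$$
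\end{thm}

For projective $U$ only $r=0$ occurs, and (\ref{equmain}) is Xie's inequality $\log\rho_{j,j}(f)\leq NP_f(j)$. Equality holds in (\ref{equmain}) for Frobenius, for the power maps of tori, and for the maps of Example \ref{exekuga}.

On an affine variety $\sigma(f)\leq\la_1(f)$ by Lemma \ref{lemsigma}. Log-concavity gives $NP_f(x)\leq\frac x2\log\la_1(f)$. We obtain Deligne's bound with $\la_1(f)$ in the place of $q$.

\begin{cor}\label{coraffine}
If $U$ is affine, then $\rho_{j,w}(f)\leq\la_1(f)^{w/2}$ for all $(j,w)$.
\end{cor}

The two inequalities of Theorem \ref{thmmain} together give an open version of the Riemann hypothesis that Tate \cite{Tate} conjectured for polarized endomorphisms.

\begin{cor}\label{corrh}
Assume that $f$ is finite, that $\la_i(f)=q^i$ for all $i$, and that $\sigma(f)=\sigma^-(f)=q$. Then all eigenvalues of $f^*$ on $\Gr^W_wH^*(U)$ have absolute value $q^{w/2}$.
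\end{cor}

One would first expect the simpler inequality
\begin{equation}\label{equnaive}
\log\rho_{j,w}(f)\leq NP_f(w).
\end{equation}
The next two results say when it is true.

\begin{thm}[=Theorem \ref{thmrange}]\label{thmrangeintro}
If $\min(r,m)\leq1$, then (\ref{equnaive}) holds. In particular it holds in all degrees $j\leq3$, and in all degrees on surfaces and on affine threefolds.
\end{thm}

\begin{thm}[=Example \ref{exekuga}]\label{thmfail}
\leavevmode
\begin{enumerate}
\item Over any $\bk$, there is an automorphism of a smooth threefold for which (\ref{equnaive}) fails with $(j,w)=(4,6)$.
\item Assume that $\mathrm{char}\,\bk>0$. For all $r,m\geq2$, there is a finite endomorphism $f$ of a smooth quasi-projective variety such that
$$\rho_{m+r,\,m+2r}(f)>\max_i\la_i(f).$$
For $r=m=2$ the variety is a threefold.
\end{enumerate}
\end{thm}

Thus in positive characteristic the range in Theorem \ref{thmrangeintro} is exact. Outside it, even the weakest form of the Gromov--Yomdin comparison is false.

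\subsubsection{Historical notes}
For compact K\"ahler manifolds, the comparison goes back to Serre \cite{Serre}, Gromov \cite{Gro} and Yomdin \cite{Yom}. Dinh \cite[Proposition 5.8]{Dinh} bounded the action on $H^{p,q}$ by $\sqrt{\la_p\la_q}$, which is the prototype of the geometric mean in (\ref{equmain}). In positive characteristic the question was raised by Esnault and Srinivas \cite{ES}. Truong \cite{Tru25} and Shuddhodan \cite{Shu2} identified the total spectral radius on smooth projective varieties, and Shuddhodan \cite{Shu1} found constraints on the eigenvalues for proper schemes. Hu and Truong \cite{HT} derived bounds in each degree from their Conjecture $G_r$, and Xie \cite{Xie} proved such bounds unconditionally. These theorems concern complete varieties. To our knowledge, Theorems \ref{thmmain} and \ref{thmrangeintro} are new also over $\C$.

\begin{rem}
We do not settle the two other problems left open by \cite{Xie}: the semisimplicity part of Tate's conjecture, and Truong's comparison conjecture for rational maps \cite[Section 1.1]{HT}. We do not treat singular varieties. We also do not know whether Theorem \ref{thmfail}(2) has an analogue for endomorphisms in characteristic zero.
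\end{rem}

\subsection{Actions of finite correspondences}
\begin{defi}
A \emph{finite correspondence} of $U$ is a nonzero effective cycle $c$ on $U\times U$ each of whose components is finite and surjective over the first factor and dominant over the second.
\end{defi}

Finite correspondences can be composed, and they act on $H^*(U)$ compatibly with composition \cite{MVW}. Examples are graphs of dominant endomorphisms, transposes of finite endomorphisms, and Hecke correspondences. The definitions of \S\ref{subsubnum} apply to each component of $c$. We let $\deg_i(c)$ be the sum of their degrees, counted with multiplicity, and $s(c)$ the maximum of their exponents. We then define $\la_i(c)$ (see \cite{Tru20}), $NP_c$, $\sigma(c)$ and $\rho_{j,w}(c)$ as before.

\begin{thm}[=Theorem \ref{thmcorr}]\label{thmcorrintro}
Inequality (\ref{equmain}) holds for every finite correspondence. So does (\ref{equnaive}) when $r\leq1$.
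\end{thm}

For correspondences, the spectral radius can exceed every dynamical degree already on $(\C^*)^2$; see Example \ref{exepenta}.

The difficulty in the proof is that $c$ does not act on the boundary of a fixed compactification. We represent $(c^n)^*$ by an explicit cycle on the boundary strata. Its coefficients are products of two Jacobians, one for each projection. The Cauchy--Schwarz inequality separates the two factors, and we bound each resulting sum by counting extensions of monomial valuations. Xie's twist by Frobenius then converts the degrees of the cycle into a bound for its eigenvalues.

\subsection{Notations}
\begin{itemize}
\item The spectral radius of a linear map $u$ is $\rho(u)$. Tate twists are trivialized.
\item We abbreviate ``strict normal crossings'' to snc. For an snc divisor $D=\sum_\beta D_\beta$ on $X$ with ordered components, put $D_I:=\bigcap_{\beta\in I}D_\beta$ and $D^{(r)}:=\bigsqcup_{|I|=r}D_I$. Thus $D^{(0)}=X$.
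\item The letter $C$ denotes positive constants that depend only on the fixed varieties and divisors. They never depend on a cycle, a correspondence or an iterate.
\item A point of $\R_{>0}^I$ is \emph{generic} if its coordinates are linearly independent over $\Q$.
\end{itemize}

\section{Eigenvalues, degrees and boundary strata}

\subsection{The escape exponent}
A component of a finite correspondence is proper over the first factor. On its closure we therefore have $\pr_2^{-1}(D_0)\subseteq\pr_1^{-1}(D_0)$, so $s(c)$ is finite.

\begin{lem}\label{lemsigma}
Let $c$ be a finite correspondence.
\begin{enumerate}
\item The number $\sigma(c)$ is independent of $(X_0,D_0)$. If $U$ is not projective, then $\sigma(c)$ and $\sigma(c)^{-1}$ are at most $\max_i\la_i(c)$.
\item If $U$ is affine and $f$ is a dominant endomorphism, then $\sigma(f)\leq\la_1(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
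(1) Two boundary divisors have the same support on a compactification dominating both, so each is at most a multiple of the other. Hence changing $(X_0,D_0)$ changes $s(c^n)$ by a bounded factor.

Let $\Gamma$ be the normalized closure of a component of $c$. The divisor $H:=\pr_1^*L_0+\pr_2^*L_0$ is ample on $\Gamma$. Every multiplicity of $\pr_1^*D_0$ or $\pr_2^*D_0$ is at most the $H$-degree of that divisor, hence at most $C\max_i\deg_i(c)$. As $\pr_2^*D_0\neq0$, we get $s(c)^{\pm1}\leq C\max_i\deg_i(c)$. Now apply this to $c^n$.

(2) Embed $U$ in $\A^N$, let $X_0$ be the normalization of its projective closure, and let $D_0=L_0$ be the hyperplane at infinity. On $\Gamma$, the divisor $\pr_2^*D_0$ is the maximum of the polar divisors of the coordinates $f_1,\dots,f_N$ of $f$. The map $\pr_1:\Gamma\to X_0$ is an isomorphism in codimension one on $X_0$. So the pole order of $f_k$ along a component of $D_0$ is at most
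$$(\pr_2^*D_0\cdot\pr_1^*L_0^{d-1})=\deg_1(f).$$
Thus $\mathrm{div}(f_k)\geq-\deg_1(f)D_0$ on $X_0$. Pulling back to $\Gamma$ gives $s(f)\leq\deg_1(f)$. Apply this to $f^n$.
\end{proof}

\subsection{Cycles on projective varieties}
Let $V$ be a smooth projective variety of pure dimension $e$, possibly disconnected, with an ample divisor $L$. For an $e$-cycle $\gamma=\sum x_kZ_k$ on $V\times V$ with rational coefficients, set
$$|\gamma|_i:=\sum_k|x_k|\,(Z_k\cdot\pr_1^*L^{e-i}\cdot\pr_2^*L^i),\qquad i=0,\dots,e.$$
The following estimate is of the kind predicted in \cite{HT}. The idea of its proof, twisting by Frobenius, is due to Xie \cite{Xie}.

\begin{lem}\label{lemtwist}
For all $\gamma$, $m$ and $t>0$, we have
$$\rho(\gamma^*|H^m(V))\leq C\sum_{i=0}^e t^{\,i-m/2}|\gamma|_i.$$
\end{lem}
\begin{proof}
Spread out $(V,L)$ over a finitely generated subring of $\bk$ containing $1/l$, and fix a geometric closed fibre. Every $\gamma$ specializes to this same fibre, because Hilbert schemes are proper over the base. Specialization preserves the spectrum and does not increase $|\gamma|_i$. So we may assume that $\bk=\overline{\F}_p$.

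Let $\mathcal N$ be the finite-dimensional real algebra of $e$-cycles on $V\times V$ modulo numerical equivalence. Give it a submultiplicative norm. For effective $Z$, the norm $\|Z\|$ is at most a constant times the degree of $Z$; see \cite{Dang} or \cite[Section 2.4]{Xie}. Hence $\|\gamma\|\leq C\sum_i|\gamma|_i$.

The K\"unneth projectors of $V$ are algebraic \cite[Theorem 2]{KM}. So $\Tr(\gamma^*|H^m(V))$ is a linear function of the class of $\gamma$ in $\mathcal N$. It follows that
\begin{equation}\label{equtrace}
\rho(\gamma^*|H^m(V))=\limsup_{n\to\infty}|\Tr((\gamma^*)^n|H^m(V))|^{1/n}\leq\|\gamma\|\leq C\sum_i|\gamma|_i,
\end{equation}
and that the left side depends only on the numerical class of $\gamma$.

Choose $\F_q$ over which $V$, $L$ and a set of cycles spanning $\mathcal N$ are defined. Let $F$ be the $q$-Frobenius. For $k\in\Z$ put
$$\gamma_k:=(\id\times F^k)_*\gamma\quad(k\geq0),\qquad\gamma_k:=q^{ke}(\id\times F^{-k})^*\gamma\quad(k<0).$$
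Then $\gamma_k^*=\gamma^*(F^*)^k$ and $|\gamma_k|_i\leq q^{ki}|\gamma|_i$. The cycle $\gamma$ is numerically equivalent to one defined over $\F_q$, whose action commutes with $F^*$. By \cite{Del74}, we get
$$\rho(\gamma_k^*|H^m(V))=q^{km/2}\rho(\gamma^*|H^m(V)).$$
Applying (\ref{equtrace}) to $\gamma_k$ proves the lemma for $t=q^k$. Every $t>0$ is within a factor $q$ of such a number.
\end{proof}

\begin{cor}\label{corconcave}
Let $\psi$ be a concave piecewise linear function on $[0,2e]$. Let $\mu\in\C^*$, and let $\gamma_n$ be cycles such that $\mu^n$ is an eigenvalue of $\gamma_n^*$ on $H^m(V)$ for every $n\geq1$. If
$$\limsup_{n\to\infty}\tfrac1n\log|\gamma_n|_i\leq\psi(2i)\qquad(i=0,\dots,e),$$
then $\log|\mu|\leq\psi(m)$.
\end{cor}
\begin{proof}
Choose $\kappa$ with $\psi(x)\leq\psi(m)+\kappa(x-m)$ for all $x$. Apply Lemma \ref{lemtwist} to $\gamma_n$ with $t=\exp(-2\kappa n)$, and let $n\to\infty$.
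\end{proof}

\subsection{Cycles on the boundary strata}
By \cite[Theorem 4.1]{dJ}, there is an alteration $\pi:X\to X_0$ with $X$ smooth and projective and $D:=\pi^{-1}(D_0)_{\rm red}$ snc. Put $U':=X\setminus D$. Fix a very ample divisor $L$ on $X$ such that every $L-D_\beta$ is base point free. We use its restriction to polarize $D^{(r)}$.

Since $\pi_*\pi^*=\deg\pi$, the map $\pi^*$ embeds $\Gr^W_wH^j(U)$ into $\Gr^W_wH^j(U')$. The Leray spectral sequence of $\iota:U'\hookrightarrow X$ reads
\begin{equation}\label{equleray}
H^m(D^{(r)})\Longrightarrow H^{m+r}(U').
\end{equation}
It exhibits $\Gr^W_{m+2r}H^{m+r}(U')$ as a subquotient of $H^m(D^{(r)})$.

\begin{defi}
An \emph{admissible triple} $(Y,a,b)$ consists of a smooth irreducible projective variety $Y$ of dimension $d$ and surjective morphisms $a,b:Y\to X$, such that $E:=a^{-1}(D)_{\rm red}$ is snc and contains $b^{-1}(D)$ as a set.
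\end{defi}

For such a triple, $a:Y\setminus E\to U'$ is proper and $b$ maps $Y\setminus E$ to $U'$. So $a_*b^*$ acts on $H^*(U')$. Write
$$a^*D_\beta=\sum_\alpha a_{\alpha\beta}E_\alpha,\qquad b^*D_\beta=\sum_\alpha b_{\alpha\beta}E_\alpha,\qquad N_\alpha:=\sum_\beta a_{\alpha\beta}>0.$$
For index sets with $|A|=|I|=r$, put
$$a_{A,I}:=\det(a_{\alpha\beta})_{\alpha\in A,\,\beta\in I},\qquad b_{A,I}:=\det(b_{\alpha\beta})_{\alpha\in A,\,\beta\in I},\qquad N_A:=\prod_{\alpha\in A}N_\alpha.$$
These numbers are $1$ when $r=0$. If $a_{A,J}\neq0$ then $a(E_A)\subseteq D_J$, and similarly for $b$.

Actions of correspondences on weight spectral sequences were constructed in the semistable setting by Saito \cite{Sai}; see also Yoshida \cite{Yos}. We need a representative whose coefficients can be estimated.

\begin{pro}\label{procycle}
The action of $a_*b^*$ on $\Gr^W_{m+2r}H^{m+r}(U')$ is induced by the action on $H^m(D^{(r)})$ of the cycle
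\begin{equation}\label{equcycle}
\gamma(Y,a,b):=\sum_{|A|=|I|=|J|=r}\pm\frac{a_{A,J}\,b_{A,I}}{N_A}\,(a,b)_*[E_A],
\end{equation}
where the term indexed by $(A,I,J)$ lies on $D_J\times D_I$.
\end{pro}
The signs depend on orientation conventions and will play no role.
\begin{proof}
We have $R^r\iota_*\Q_l=\bigoplus_{|I|=r}\Q_{l,D_I}$. The summand indexed by $I$ is generated by the cup product of the Kummer classes of local equations of the $D_\beta$, $\beta\in I$. If $t_\alpha$ is a local equation of $E_\alpha$, a local equation of $D_\beta$ pulls back under $b$ to a unit times $\prod t_\alpha^{b_{\alpha\beta}}$. So $b^*$ induces a morphism from (\ref{equleray}) to the spectral sequence of $(Y,E)$. Its component $H^m(D_I)\to H^m(E_A)$ is $b_{A,I}$ times the pullback.

The map $a_*$ is Poincar\'e dual to $a^*$ on cohomology with compact support. The sheaf $\iota_!\Q_l$ has the resolution
$$\mathcal K_X:=\bigl(\Q_{l,X}\to\Q_{l,D^{(1)}}\to\Q_{l,D^{(2)}}\to\cdots\bigr).$$
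Its stalk at $x$ is the exterior algebra on the symbols $\epsilon_\beta$ with $x\in D_\beta$. The differential is the product with $\sum\epsilon_\beta$. Define $\mathcal K_Y$ in the same way, and define $a^{-1}\mathcal K_X\to\mathcal K_Y$ by taking $a_{A,J}/N_A$ times the restriction map from $D_J$ to $E_A$. On the stalk at $y\in Y$, this is the algebra homomorphism given by
$$\epsilon_\beta\longmapsto\sum_{\alpha:\ y\in E_\alpha}\frac{a_{\alpha\beta}}{N_\alpha}\,\epsilon_\alpha.$$
If $y\in E_\alpha$ and $a_{\alpha\beta}\neq0$, then $a(y)\in D_\beta$. Hence $\sum\epsilon_\beta$ is sent to $\sum\epsilon_\alpha$, and we have a morphism of complexes. It is the identity on $Y\setminus E$, so it computes $a^*$ on $H_c^*$.

The Verdier dual of the stupid filtration of $\mathcal K_X$ is a filtration of $R\iota_*\Q_l$ with graded pieces $\Q_{l,D^{(r)}}[-r]$. It is therefore the canonical filtration. The resulting description of $R^r\iota_*\Q_l$ agrees up to sign with the one by Kummer classes, as one checks locally from the case of a single coordinate. Thus $a_*$ induces a morphism of Leray spectral sequences whose component $H^m(E_A)\to H^m(D_J)$ is $\pm a_{A,J}/N_A$ times the pushforward. Composing the two morphisms gives (\ref{equcycle}).
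\end{proof}

\subsection{Counting monomial valuations}
Keep an admissible triple and assume $r\geq1$. For $0\leq i\leq d-r$, put
$$\Omega_i:=(a^*L)^{d-r-i}\cdot(b^*L)^i.$$
Let $g$ be $a$ or $b$. For $|A|=|I|=r$, consider the linear map
$$\Phi^g_{A,I}:\R^A\to\R^I,\qquad\xi\longmapsto\Bigl(\sum_{\alpha\in A}\xi_\alpha g_{\alpha\beta}\Bigr)_{\beta\in I},$$
whose determinant is $g_{A,I}$. Part (1) of the next lemma is an inequality in the spirit of the tropical multiplicity formula \cite{ST}. Part (2) is akin to the comparison of real and non-archimedean Monge--Amp\`ere masses \cite{Vil}.

\begin{lem}\label{lemmass}
Fix $I$ with $|I|=r$.
\begin{enumerate}
\item For every generic $y\in\R_{>0}^I$,
$$\sum_{A:\ y\in\Phi^g_{A,I}(\R_{>0}^A)}|g_{A,I}|\,(E_A\cdot\Omega_i)\leq((g^*L)^r\cdot\Omega_i).$$
\item If $\sum_\beta g_{\alpha\beta}\leq sN_\alpha$ for all $\alpha$, then
$$\sum_A\frac{g_{A,I}^2}{N_A}\,(E_A\cdot\Omega_i)\leq s^r\,((g^*L)^r\cdot\Omega_i).$$
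\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $T\subseteq Y_K$ be the intersection of the generic members of the $d-r$ linear systems $a^*|L|$ and $b^*|L|$ occurring in $\Omega_i$. Here $K$ is the function field of their parameter space. The universal intersection is a bundle over $Y$ whose fibres are products of projective spaces, and the same holds over each $E_A$. Hence, in any characteristic, $T$ is integral and regular of dimension $r$, it misses $E^{(r+1)}$, and each $T\cap E_A$ is a reduced finite scheme of degree $(E_A\cdot\Omega_i)$ over $K$. At a point $P\in T\cap E_A$, local equations $t_\alpha$ of the $E_\alpha$, $\alpha\in A$, form a regular system of parameters of $T$.

For $\beta\in I$, choose sections $u_\beta$ of $L-D_\beta$ and $u'_\beta$ of $L$ over $K$ that do not vanish at any of the finitely many points $g(P)$. Let $1_{D_\beta}$ be the canonical section of $D_\beta$, and set
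$$z_\beta:=g^*(u_\beta1_{D_\beta}/u'_\beta)\in K(T).$$
At $P\in T\cap E_A$, the function $z_\beta$ is a unit times $\prod_{\alpha\in A}t_\alpha^{g_{\alpha\beta}}$.

Suppose that $y=\Phi^g_{A,I}(\xi)$ with $\xi\in\R_{>0}^A$. Since $y$ is generic, $g_{A,I}\neq0$ and $\xi$ is generic. For $P\in T\cap E_A$, let $v_P$ be the monomial valuation centred at $P$ with $v_P(t_\alpha)=\xi_\alpha$. Its value group is $\bigoplus\Z\xi_\alpha$ and its residue field is $K(P)$. We have $v_P(z_\beta)=y_\beta$. So the $z_\beta$ are algebraically independent, and $v_P$ extends the monomial valuation of $K(z)$ with weights $y$. The ramification index is $|g_{A,I}|$ and the residue degree is $[K(P):K]$.

Different points give different valuations. By the fundamental inequality of valuation theory, the sum in (1) is at most $[K(T):K(z)]$. On the normalized graph of $z:T\dashrightarrow(\P^1)^r$, each $z_\beta^*\mathcal O(1)$ is nef and each $g^*L-z_\beta^*\mathcal O(1)$ is effective. Hence $[K(T):K(z)]\leq((g^*L)^r\cdot\Omega_i)$.

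(2) The simplex
$$S_A:=\Bigl\{\xi\in\R_{>0}^A\ \Big|\ \sum N_\alpha\xi_\alpha\leq1\Bigr\}$$
has volume $1/(r!N_A)$. So $\Phi^g_{A,I}(S_A)$ has volume $|g_{A,I}|/(r!N_A)$. It lies in the simplex $\{y\geq0,\ \sum y_\beta\leq s\}$, whose volume is $s^r/r!$. Almost every point of this simplex is generic, and we integrate (1) over it.
\end{proof}

\subsection{Case of finite correspondences}\label{subseccorr}
Let $c$ be a finite correspondence. Write $c\circ\pi=\sum_\nu k_\nu Z_\nu$, where the $Z_\nu\subseteq U'\times U$ are irreducible, finite over $U'$ and dominant over $U$. Let $\overline Z_\nu$ be the closure in $X\times X_0$. Take a component of $\overline Z_\nu\times_{X_0}X$ that dominates $\overline Z_\nu$. By \cite{dJ}, it has an alteration $Y_\nu$ which, with its two maps to $X$, is an admissible triple $(Y_\nu,a_\nu,b_\nu)$. Let $\delta_\nu$ be the degree of $Y_\nu\to\overline Z_\nu$. Then
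\begin{equation}\label{equlift}
\pi^*c^*=\Bigl(\sum_\nu\frac{k_\nu}{\delta_\nu}\,a_{\nu*}b_\nu^*\Bigr)\pi^*\quad\text{on }H^*(U).
\end{equation}

We record two estimates. As $\pi^*L_0$ is big, some multiple of it minus $L$ is effective. The maps $a_\nu,b_\nu$ are surjective, the divisors $L$ and $\pi^*L_0$ are nef, and $(\pi\times\id)_*(c\circ\pi)=(\deg\pi)c$. Therefore
\begin{equation}\label{equdeg}
\sum_\nu\frac{k_\nu}{\delta_\nu}\,((a_\nu^*L)^{d-i}\cdot(b_\nu^*L)^i)\leq C\deg_i(c).
\end{equation}
Also $D\leq\pi^*D_0\leq CD$, and $Y_\nu$ dominates the normalized closure of a component of $c$. Therefore
\begin{equation}\label{equslope}
b_\nu^*D\leq Cs(c)\,a_\nu^*D.
\end{equation}
Define a cycle on $D^{(r)}\times D^{(r)}$ by
$$\gamma(c):=\sum_\nu\frac{k_\nu}{\delta_\nu}\,\gamma(Y_\nu,a_\nu,b_\nu).$$

\begin{pro}\label{prodegree}
Every eigenvalue of $c^*$ on $\Gr^W_wH^j(U)$ is an eigenvalue of $\gamma(c)^*$ on $H^m(D^{(r)})$. For $0\leq i\leq d-r$,
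$$|\gamma(c)|_i\leq C\,s(c)^{r/2}\bigl(\deg_i(c)\deg_{i+r}(c)\bigr)^{1/2}.$$
If $r=1$, then also $|\gamma(c)|_i\leq C\deg_{i+1}(c)$.
\end{pro}
\begin{proof}
The first assertion follows from (\ref{equlift}) and Proposition \ref{procycle}. For $r=0$ the estimate is (\ref{equdeg}), so let $r\geq1$. We omit the index $\nu$ from the data of each triple. By the projection formula,
\begin{equation}\label{equbound}
|\gamma(c)|_i\leq\sum_{I,J}\ \sum_{\nu,A}\frac{k_\nu}{\delta_\nu}\,\frac{|a_{A,J}|\,|b_{A,I}|}{N_A}\,(E_A\cdot\Omega_i).
\end{equation}
The number of pairs $(I,J)$ depends only on $D$. For each of them, the Cauchy--Schwarz inequality bounds the square of the inner sum by
$$\Bigl(\sum_{\nu,A}\frac{k_\nu}{\delta_\nu}\frac{a_{A,J}^2}{N_A}(E_A\cdot\Omega_i)\Bigr)\Bigl(\sum_{\nu,A}\frac{k_\nu}{\delta_\nu}\frac{b_{A,I}^2}{N_A}(E_A\cdot\Omega_i)\Bigr).$$
Apply Lemma \ref{lemmass}(2) to $a$ with $s=1$. By (\ref{equslope}), we may apply it to $b$ with $s=Cs(c)$. By (\ref{equdeg}), the first factor is at most $C\deg_i(c)$ and the second is at most $Cs(c)^r\deg_{i+r}(c)$.

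If $r=1$, then $\sum_Ja_{A,J}=N_A$. So the right side of (\ref{equbound}) is $\sum_\nu(k_\nu/\delta_\nu)(b_\nu^*D\cdot\Omega_i)$. Since each $L-D_\beta$ is nef, this is at most $C\deg_{i+1}(c)$.
\end{proof}

\begin{thm}\label{thmcorr}
For every finite correspondence $c$ and every $(j,w)$,
$$\log\rho_{j,w}(c)\leq\frac{NP_c(m)+NP_c(w)+r\log\sigma(c)}{2}.$$
If $r\leq1$, then $\log\rho_{j,w}(c)\leq NP_c(w)$.
\end{thm}
\begin{proof}
Let $\mu\neq0$ be an eigenvalue of $c^*$ on $\Gr^W_wH^j(U)$. By Proposition \ref{prodegree}, $\mu^n$ is an eigenvalue of $\gamma(c^n)^*$ on $H^m(D^{(r)})$. Moreover the cycles $\gamma(c^n)$ satisfy the hypothesis of Corollary \ref{corconcave} for the concave function
$$\psi(x):=\tfrac12\bigl(NP_c(x)+NP_c(x+2r)+r\log\sigma(c)\bigr),\qquad 0\leq x\leq2(d-r).$$
This proves the first inequality, which is the second one when $r=0$. When $r=1$, use $\psi(x):=NP_c(x+2)$ instead.
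\end{proof}

\subsection{Case of endomorphisms}
Let $f:U\to U$ be a dominant endomorphism.

\begin{cor}\label{corendo}
Both inequalities of Theorem \ref{thmmain} hold.
\end{cor}
\begin{proof}
The first is Theorem \ref{thmcorr} for the graph of $f$. If $f$ is finite, then ${}^\top\! f$ is a finite correspondence and $({}^\top\! f)^*f^*=\deg f$. So $\mu\neq0$, and $(\deg f)/\mu$ is an eigenvalue of $({}^\top\! f)^*$ on the same graded piece. We have $NP_{{}^\top\! f}(x)=NP_f(2d-x)$. The second inequality is therefore Theorem \ref{thmcorr} for ${}^\top\! f$.
\end{proof}

The next argument uses that $f$ is single-valued.

\begin{thm}\label{thmrange}
If $\min(r,m)\leq1$, then $\log\rho_{j,w}(f)\leq NP_f(w)$.
\end{thm}
\begin{proof}
By Theorem \ref{thmcorr}, we may assume $m\leq1$ and $r\geq1$. For $c=f^n$, the construction of \S\ref{subseccorr} yields a single triple $(Y,a,b)$, with $k_\nu=1$, $\delta_\nu=\deg a$ and
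\begin{equation}\label{equsingle}
\pi\circ b=f^n\circ\pi\circ a\quad\text{on }Y\setminus E.
\end{equation}
Split each $E_A$ in (\ref{equcycle}) into its irreducible components $Z$. If $a(Z)$ is not a component of $D_J$, then the image of $a_*:H^m(Z)\to H^m(D_J)$ consists of classes supported on a nowhere dense closed subset. Such classes vanish for $m\leq1$. We discard these terms and call the remaining cycle $\gamma_n$. It acts on $H^m(D^{(r)})$ as $\gamma(f^n)$ does. We claim that
\begin{equation}\label{equclaim}
|\gamma_n|_i\leq C\deg_{i+r}(f^n).
\end{equation}
The theorem then follows from Corollary \ref{corconcave} with $\psi(x):=NP_f(x+2r)$.

Fix $I$, $J$ and a component $V$ of $D_J$. Let $\mathcal Z$ be the set of components $Z$ of the various $E_A$ with $a(Z)=V$ and $a_{A,J}b_{A,I}\neq0$. By (\ref{equdeg}), the claim follows from
\begin{equation}\label{equhor}
\sum_{Z\in\mathcal Z}\frac{|a_{A,J}|}{N_A}\,|b_{A,I}|\,(Z\cdot\Omega_i)\leq(\deg\pi)\,((b^*L)^r\cdot\Omega_i).
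\end{equation}
For a generic $x\in\R_{>0}^J$, let $\mathcal Z_x$ be the set of $Z\in\mathcal Z$ with $x\in\Phi^a_{A,J}(\R_{>0}^A)$. The volume computation in Lemma \ref{lemmass}(2) shows that the left side of (\ref{equhor}) is at most
$$\sup_x\sum_{Z\in\mathcal Z_x}|b_{A,I}|\,(Z\cdot\Omega_i).$$

For $Z\in\mathcal Z_x$, write $x=\Phi^a_{A,J}(\xi)$. Let $v_Z$ be the monomial valuation of $\bk(Y)$ with weights $\xi$ at the generic point of $Z$. Its restriction along $a$ is centred at the generic point of $V$, and takes the $\Q$-independent values $x$ on a regular system of parameters. So this restriction is the monomial valuation with weights $x$, and it does not depend on $Z$. By (\ref{equsingle}), the restriction of $v_Z$ to $\bk(U)$ along $\pi\circ b$ does not depend on $Z$ either. Hence its restriction to $\bk(X)$ along $b$ is one of at most $\deg\pi$ valuations.

This last restriction determines the generic point $y_Z:=\Phi^b_{A,I}(\xi)$, whose coordinates are its values on the divisors $D_\beta$, $\beta\in I$. So $y_Z$ takes at most $\deg\pi$ values. Applying Lemma \ref{lemmass}(1) to $b$ and each of these values proves (\ref{equhor}).
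\end{proof}

We end with the examples.

\begin{exe}[Kuga--Sato threefolds]\label{exekuga}
Let $B:=\{t(1+432t)\neq0\}\subseteq\A^1$, and let $h:\mathcal E\to B$ be the elliptic curve
$$y^2+xy=x^3+t.$$
In every characteristic it has multiplicative reduction at $t=0$. Put $\mathcal V:=R^1h_*\Q_l$. The inertia invariants of $\mathcal V$ at $0$ form a line of weight $0$. A global section would have weight $1$ and lie in this line, so $H^0(B,\mathcal V)=0$. Hence the line injects into $H^1_c(B,\mathcal V)$. By duality, $\Gr^W_4H^1(B,\mathcal V)\neq0$.

Let $U:=\mathcal E\times_B\mathcal E$, and let $\phi$ be the automorphism given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This matrix has eigenvalues $\theta^{\pm1}$, where $\theta=(3+\sqrt5)/2$. The third direct image of $\Q_l$ under $U\to B$ is $\mathcal V(-1)\otimes\Q_l^2$, and $\phi^*$ acts on the factor $\Q_l^2$ with eigenvalues $\theta^{\pm1}$. Since $B$ is an affine curve, the $H^1$ of this sheaf is a subspace of $H^4(U)$. So $\theta$ is an eigenvalue of $\phi^*$ on $\Gr^W_6H^4(U)$.

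On the generic fibre of $U\to B$, the dynamical degrees of $\phi$ are $(1,\theta^2,1)$. The product formula \cite{Dang,Tru20} gives
$$(\la_0,\la_1,\la_2,\la_3)(\phi)=(1,\theta^2,\theta^2,1).$$
Taking $D_0$ to be pulled back from $\P^1\setminus B$, we see that $\sigma(\phi)=1$. Thus $NP_\phi(6)=0<\log\theta$, which proves Theorem \ref{thmfail}(1). The right side of (\ref{equmain}) equals $\log\theta$, so that bound is attained.

Now let $\mathrm{char}\,\bk=p$, let $q\geq7$ be a power of $p$, and let $F$ be the $q$-Frobenius of $U$. The map $f:=\phi\circ F$ is finite, and $F$ commutes with $\phi$. We get
$$(\la_0,\la_1,\la_2,\la_3)(f)=(1,q\theta^2,q^2\theta^2,q^3),\qquad\sigma(f)=q.$$
On $\Gr^W_6H^4(U)$, the map $f^*$ has an eigenvalue of absolute value $\theta q^3$. Again (\ref{equmain}) is an equality. Since $q>\theta^2$,
$$\rho_{4,6}(f)=\theta q^3>q^3=\max_i\la_i(f).$$

For general $r,m\geq2$, take $f\times\id$ on $U\times\G_m^{r-2}\times E_0^{m-2}$, where $E_0$ is an elliptic curve. Its largest dynamical degree is still $q^3$. By the K\"unneth formula, it has an eigenvalue of absolute value $\theta q^3$ in degree $m+r$ and weight $m+2r$. This proves Theorem \ref{thmfail}(2).
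\end{exe}

\begin{exe}[A correspondence of $(\C^*)^2$]\label{exepenta}
Let $\bk=\C$ and $U=\G_m^2$. Let $S$ be the complement of the ten lines on the del Pezzo surface of degree $5$. Label the lines $P_k,Q_k$, $k\in\Z/5$, so that $P_k$ meets $P_{k\pm1}$ and $Q_k$, while $Q_k$ meets $Q_{k\pm2}$ and $P_k$. Comparing intersection numbers with the lines shows that there are units $u_k$ on $S$ with
$$\mathrm{div}(u_k)=P_k+Q_k-P_{k+2}-P_{k-2}.$$

The map $y:=(u_1,u_2):S\to U$ is birational, because $(P_1+Q_1)\cdot(P_2+Q_2)=1$. Its vectors of orders along $P_1,\dots,P_5$ are
$$(1,0),\quad(0,1),\quad(-1,0),\quad(-1,-1),\quad(0,-1).$$
At each corner $P_k\cap P_{k+1}$ the two vectors have determinant $1$. At all other corners the determinant is $0$.

Identify $\R^2$ with $\C$. For large $M$, choose $n_k\in\Z^2$ within distance $1$ of $M\exp(4\pi\sqrt{-1}\,k/5)$, and put $x:=\prod u_k^{n_k}:S\to U$. Then
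$$\ord_{Q_k}x=n_k,\qquad\ord_{P_k}x=n_k-n_{k+2}-n_{k-2}=\bigl(1-2\cos\tfrac{2\pi}5\bigr)n_k+O(1).$$
At each corner the two vectors are nonzero and do not point in opposite directions. So $x$ is proper, and hence finite. The cones of the five corners $P_k\cap P_{k+1}$ are positively oriented and wind twice around the origin.

Let $\omega$ generate $H^2(U,\Z)$, and let $\xi\in\R^2$ be a general vector. For $T\gg0$, the preimage under $x$ of the torus $\{\log|x|=-T\xi\}$ consists of one real torus near each corner whose cone contains $\xi$. Integrating $y^*\omega$ over these tori gives $x_*y^*\omega=2\omega$.

For an integer $R\geq1$, let $c$ be the pushforward of $[S]$ under $(x,y^R):S\to U\times U$. It is a finite correspondence with $c^*\omega=2R^2\omega$. We have $\la_0(c)=\deg x$ and $\la_2(c)=R^2$. On $X_0=\P^2$ the degree $\deg_1$ is submultiplicative, so $\la_1(c)\leq\deg_1(c)=O(R)$. For large $R$ we conclude that
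$$\rho_{2,4}(c)=2\max_i\la_i(c).$$
Here $m=0$, so Theorem \ref{thmrange} does not extend to correspondences.
\end{exe}

\end{document}
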